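\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bq}{\mathbf Q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf U}
\newcommand{\bv}{\mathbf v}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\Ca}{\mathcal A}
\newcommand{\Cm}{\mathcal M}
\newcommand{\Cn}{\mathcal N}
\newcommand{\Cr}{\mathcal R}
\newcommand{\Cv}{\mathcal V}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\hatbp}{\wh{\mathbb P}}
\newcommand{\tensor}{\otimes}
\newcommand{\mc}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
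\DeclareMathOperator{\lev}{lev}

\begin{document}

\title[Path models for quantum loop modules]{Path models for quantum loop
modules of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, 17B67}
\maketitle

\section{Introduction}

\subl{I10}
The purpose of this paper is to determine which simple quantum loop modules
have a crystal that can be realised by Littelmann paths. The answer is a system
of inequalities for the orders at $q=0$ of the coefficients of their Drinfel'd
polynomials.

Let $\lie g$ be a complex simple Lie algebra with simple roots indexed by~$I$.
Let $\wh\bu_q$ be the corresponding untwisted quantised affine algebra over
$\bc(q)$ and let $\bu_q$ be the quantum loop algebra. A tuple
$\bpi=(\pi_i)_{i\in I}$ of polynomials in $\bc(q)[u]$ with constant term~$1$,
not all constant, defines a simple finite dimensional $\bu_q$-module~$V(\bpi)$.
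If $m$ is the largest integer such that every $\pi_i$ is a polynomial in~$u^m$,
the loop space of $V(\bpi)$ splits into $m$ simple $\wh\bu_q$-modules
$\wh V(\bpi)^{(k)}$, $0\le k<m$. These are the quantum loop modules. They
appear, along with the highest and lowest weight modules, in the classification
by Chari and Greenstein~\cite{CG} of simple integrable modules with finite
dimensional weight spaces.

\subl{I20}
For an integral weight~$\nu$, let $B(\nu)$ be the crystal of paths generated by
the straight line from $0$ to~$\nu$ (cf.~\cite{Li}). Every simple integrable
highest weight module has a crystal basis, and its crystal is of this
form~\cite{Jo,Ka1,Ka3}. A loop module need not have a crystal basis, as
Altschuler and Davies~\cite{AD} observed for $\lie g=\lie{sl}_2$.

Greenstein and Lamprou~\cite{GL}, extending~\cite{G,NS1}, treated the modules of
{\em fundamental type}, for which one polynomial $\pi_i$ equals $1-u^m$ and the
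others equal~$1$. They proved that $\wh V(\bpi)^{(k)}$ then has a $z$-crystal
basis, where $z$ is a primitive $m$th root of unity, and that its crystal is
$B(m\varpi_i+k\delta)$. They also suggested that no wider class of such modules
could be realised in the path crystal.

The combinatorial side has since been developed much further. Naito and
Sagaki \cite{NS2,NS3} described $B(\nu)$, for every $\nu$ of level zero, as a
component of the affinisation of a tensor product of fundamental crystals.
Further models for these tensor products, and for the extremal weight modules
of~\cite{BN,Ka4}, are given in~\cite{INS,LNSSS}. When the roots of the $\pi_i$
are complex numbers, a lattice in $V(\bpi)$ is obtained by tensoring the
lattices of fundamental modules, and the results of Naito and Sagaki apply to
it. For general~$\bpi$ the tensor product lattice need not be stable under the
Kashiwara operators. We are not aware of an earlier criterion, in terms
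of~$\bpi$, for a path model to exist.

\subl{I30}
We now state our results. For a subgroup $H$ of~$\bc^\times$, an $H$-crystal
basis is defined like a crystal basis, except that $\tilde e_0$ and $\tilde f_0$
may introduce factors from~$H$. Thus $H=\{1\}$ gives Kashiwara's notion and
$H=z^\bz$ gives the $z$-crystal bases of~\cite{CG,GL}. A {\em path model
over~$H$} is an $H$-crystal basis whose crystal is isomorphic to a crystal of
paths with the integrality property (cf.~\ref{P40}). The paths may have any
shape, and they may leave the hyperplane of level zero.

Normalise the Drinfel'd polynomials as in~\ref{P30} and write
$$
\pi_i(u)=\sum_{r=0}^{m_i}(-1)^rc_{i,r}u^r=\prod_{s=1}^{m_i}(1-a_{i,s}u),
\qquad m_i=\deg\pi_i,
$$
with the $a_{i,s}$ algebraic over~$\bc(q)$. Set
$$
\lambda=\sum_{i\in I}m_i\varpi_i,\qquad J=\{i\in I\,:\,m_i>0\},\qquad
d_\lambda=\gcd(m_i\,:\,i\in J),
$$
so that $m$ divides~$d_\lambda$. Let $\ord$ denote the order of vanishing at
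$q=0$, and define $d_i$ by $q_i=q^{d_i}$ as usual. Let $\gamma_i\in\bc^\times$
be the lowest coefficient of the Laurent expansion of $c_{i,m_i}$ at $q=0$, and
put
$$
H(\bpi)=\Big\{\prod_{i\in J}\gamma_i^{n_i}\,:\,n_i\in\bz,\
\sum_{i\in J}n_im_i=0\Big\}.
$$

\begin{thm}\label{thm1}
The module $\wh V(\bpi)^{(k)}$ has a path model over~$H$ if and only if the
following three conditions hold.
\begin{enumerate}
\item[(a)] The number $\rho=(\ord c_{i,m_i})/m_i$ is the same for all $i\in J$.
\item[(b)] For all $i\in J$ and $0<r<m_i$,
$$
\ord c_{i,r}>\lceil r\rho\rceil-d_i\min\{r,m_i-r\}.
$$
\item[(c)] $H(\bpi)\subset H$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
The crystal of every path model of $\wh V(\bpi)^{(k)}$ is isomorphic to
$$
\coprod_{\substack{0\le n<d_\lambda\\ n\equiv k\ (\mathrm{mod}\ m)}}
B(\lambda+n\delta).
$$
In particular, it is indecomposable if and only if $m=d_\lambda$.
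\end{thm}

\subl{I40}
For a module of fundamental type we have $\rho=0$, $m=d_\lambda$ and
$H(\bpi)=\{1\}$. We thus recover both theorems of~\cite{GL}, with a genuine
crystal basis in place of a $z$-crystal basis.

If (a) holds and $\rho$ is an integer, the Newton polygon of~$\pi_i$ shows that
(b) is equivalent to
\begin{equation}\label{annulus}
|\ord a_{i,s}-\rho|<d_i\qquad\text{for all $i$ and $s$}.
\end{equation}
So the roots of $\pi_i$ may range over an open $q$-adic annulus. The
Kirillov--Reshetikhin modules with $m_i=2$ lie on its boundary, and those with
$m_i>2$ lie outside it. As another example, let $J=\{i\}$ and $d_i=1$. For
$\pi_i=1+q^{-1}u^2+u^4$ the module $\wh V(\bpi)^{(0)}$ has a crystal basis with
crystal $B(4\varpi_i)\sqcup B(4\varpi_i+2\delta)$, although no root of $\pi_i$
has order zero. For $\pi_i=1+q^{-1}u+u^4$ there is no path model. The finite
dimensional counterpart of Theorem~\ref{thm1} is Corollary~\ref{N60}.

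The integrality property is the usual condition under which concatenation of
paths agrees with the tensor product of crystals. We use it only in the ``only
if'' part of Theorem~\ref{thm1} and in Theorem~\ref{thm2}, and only for extremal
paths. We do not know whether it can be dropped.

\subl{I50}
In Section~\ref{SM} we bound the matrix coefficients of all products of
Kashiwara operators, regarded as Laurent polynomials in the spectral parameters.
For this we make $q$ a small real number and deform an invariant positive form.
The deformation is the classical argument which produces complementary series of
unitary representations, and the use of positive forms to construct finite
crystals goes back to~\cite{KMN}. In Section~\ref{SC} the bound is turned into a
crystal basis. In Section~\ref{SN} we show that it is sharp, by applying the
Cayley--Hamilton theorem on an edge of the weight polytope.

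\section{Preliminaries and notations}

\subl{P10}
Let $\bk=\bc(q)$ and $\Ca=\{f\in\bk:\ord f\ge0\}$, where $\ord0=\infty$. We
extend $\ord$ to an algebraic closure~$\overline\bk$. Let $\wh I=I\cup\{0\}$ and
let $\alpha_j$, $\alpha_j^\vee$, $j\in\wh I$, be the affine simple roots and
co-roots. Write $\lie h$ for the Cartan subalgebra of~$\lie g$, $W\subset\wh W$
for the finite and affine Weyl groups, $P_0\subset\wh P$ for the finite and
affine weight lattices, and $\delta$ for the null root. The level of a weight
$\nu$ is $\lev\nu=(\delta,\nu)$, where $(\ ,\ )$ is the normalised invariant
form. The weights of level zero form the lattice $P_0\oplus\bz\delta$.

The algebras $\wh\bu_q$ and $\bu_q$ are as in~\cite[Section~2]{GL}. Their
Chevalley generators are $E_j$, $F_j$, $K_j^{\pm1}$, $j\in\wh I$, and
$q_j=q^{d_j}$, where the $d_j$ are the coprime positive integers symmetrising
the Cartan matrix. All modules are integrable and of type~$1$. We use the
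co-product
\begin{equation}\label{coprod}
\Delta(E_j)=E_j\tensor K_j^{-1}+1\tensor E_j,\qquad
\Delta(F_j)=F_j\tensor1+K_j\tensor F_j.
\end{equation}
If $E_jv=0=E_jv'$, $K_jv=q_j^nv$ and $K_jv'=q_j^{n'}v'$, then
\begin{equation}\label{top}
F_j^{(n+n')}(v\tensor v')=F_j^{(n)}v\tensor F_j^{(n')}v'.
\end{equation}
Given a $\bu_q$-module~$V$ and a non-zero scalar~$a$, let $V(a)$ be the module
in which $E_0$ and $F_0$ are replaced by $aE_0$ and~$a^{-1}F_0$. Taking for~$a$
an indeterminate~$t$ of weight~$\delta$ gives the $\wh\bu_q$-module
$\wh V=V\tensor\bk[t^{\pm1}]$.

\subl{P20}
The Kashiwara operators are the linear maps with
$\tilde f_jF_j^{(r)}v=F_j^{(r+1)}v$ and $\tilde e_jF_j^{(r)}v=F_j^{(r-1)}v$
whenever $v$ is a weight vector, $E_jv=0$ and $F_j^{(r)}v\ne0$; here
$F_j^{(-1)}=0$. They commute with homomorphisms and with extension of scalars,
and they are interchanged if the roles of $E_j$ and $F_j$ are interchanged.

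Let $\Cm$ be the monoid of words in the letters $e_j,f_j$, $j\in\wh I$, graded
by $\deg e_j=\delta_{j,0}=-\deg f_j$. A word $X$ acts on crystals, and it acts
on modules as a product $\tilde X$ of Kashiwara operators. In~$\wh V$ we have
$\tilde X(v\tensor t^n)=\tilde Xv\tensor t^{n+\deg X}$, and the same rule
defines the affinisation $\wh B$ of a crystal~$B$. Let $X^*$ be obtained by
reversing~$X$ and interchanging $e_j$ with~$f_j$. For elements $b,b'$ of a
crystal, $Xb=b'$ is equivalent to $X^*b'=b$.

All crystals are normal. The reflection of $b$ in its $j$-string is $f_j^nb$ or
$e_j^{-n}b$, according to the sign of $n=\alpha_j^\vee(\wt b)$. An element is
{\em extremal} if it, and every element obtained from it by such reflections,
lies at an end of each of its strings.

\begin{defn}
An {\em $H$-crystal basis} of a module~$M$ is a pair $(L,B)$. Here $L$ is a free
$\Ca$-lattice in~$M$ which is the sum of its weight spaces and is stable under
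the Kashiwara operators, and $B$ is a basis of $L/qL$ consisting of weight
vectors. We require that $\tilde e_j$ and $\tilde f_j$ map $B$ into
$B\cup\{0\}$ for $j\ne0$ and into $HB\cup\{0\}$ for $j=0$, and that
$\tilde f_jb=hb'$ be equivalent to $\tilde e_jb'=h^{-1}b$ for $b,b'\in B$ and
$h\in H$. Forgetting the factors~$h$ makes $B$ a crystal.
\end{defn}

\subl{P30}
Let $V_i$, $i\in I$, be Kashiwara's fundamental module $W(\varpi_i)$. We need
the following facts.
\begin{enumerate}
\item[(V1)] $V_i$ is simple, finite dimensional and defined over~$\bq(q)$. Its
weights lie in the convex hull of~$W\varpi_i$, and $\varpi_i$ has multiplicity
one. It has a crystal basis $(L_i,B_i)$. See~\cite[Theorem~5.17]{Ka4}.
\item[(V2)] For dominant $\mu\in P_0$, the crystal
$B_\mu=\bigotimes_iB_i^{\tensor\alpha_i^\vee(\mu)}$ is indecomposable and, up to
isomorphism, independent of the order of the factors. It has a single element
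$b_\mu$ of weight~$\mu$, and its extremal elements have weights in~$W\mu$.
See~\cite{AK,Ka4,NS2}.
\item[(V3)] Over $\bq(q)$ the module $V_i$ has a symmetric bilinear form for
which the $K_j$ are self-adjoint and
\begin{equation}\label{adj}
(F_jv,v')=(v,q_j^{-1}K_jE_jv'),\qquad j\in\wh I.
\end{equation}
It is positive definite when $q$ is ordered as a positive infinitesimal.
See~\cite[2.3]{OS}, which is based on~\cite{BN,Na,VV}.
\end{enumerate}
Fix $v_i\in L_i$ of weight~$\varpi_i$ whose class lies in~$B_i$.

As in~\cite{GL}, we scale the variable of each Drinfel'd polynomial so that
$V_i$ corresponds to $\pi_i=1-u$. By~\cite{CP}, $V(\bpi)\tensor\overline\bk$ is
then the simple quotient of the submodule of $\bigotimes_{i,s}V_i(a_{i,s})$
generated by the tensor product of the~$v_i$, for any order of the factors. Let
$v_\bpi\in V(\bpi)$ span the weight space of weight~$\lambda$. By~\cite{CG},
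$\wh V(\bpi)$ is the direct sum of the simple modules $\wh V(\bpi)^{(k)}$, and
$v_\bpi\tensor t^n\in\wh V(\bpi)^{(k)}$ for $n\equiv k\pmod m$.

\subl{P40}
Let $\hatbp$ be the set of rational piecewise linear paths $\eta$ in
$\wh P\tensor\bq$ with $\eta(0)=0$ and $\wt\eta=\eta(1)\in\wh P$, up to
reparametrisation. We use the root operators of~\cite{Li}, which agree with
those of~\cite{GL} on concatenations of Lakshmibai--Seshadri paths. Put
$h(\tau)=\alpha_j^\vee(\eta(\tau))$. Then
$\varepsilon_j(\eta)=\lfloor-\min h\rfloor$, and
\begin{equation}\label{root}
(f_j^n\eta)(\tau)=\eta(\tau)-
\min\Big\{n,\ \min_{\tau'\ge\tau}h(\tau')-\min h\Big\}\alpha_j
\end{equation}
if $0\le n\le h(1)-\min h$, while $f_j^n\eta=0$ for larger~$n$. A path has the
{\em integrality property} if $\min h\in\bz$ for every $j\in\wh I$. Let
$\eta_\nu$ be the straight line to $\nu\in\wh P$, so that $B(\nu)$ is the
component of~$\eta_\nu$. The following is known.
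\begin{enumerate}
\item[(L1)] If $X^{(N)}$ is obtained from $X\in\Cm$ by repeating each letter $N$
times, then $X^{(N)}(N\eta)=N(X\eta)$, and one side is zero if the other is.
See~\cite[Lemma~2.4]{Li}.
\item[(L2)] The paths in $B(\nu)$ have the integrality property, and
concatenation embeds $B(\nu_1)\tensor\cdots\tensor B(\nu_p)$ into~$\hatbp$
\cite{Li}. Also $\eta_{w\nu}\in B(\nu)$ for $w\in\wh W$ \cite[5.2]{GL}.
\item[(L3)] For dominant $\Lambda\in\wh P$, the crystals $B(\Lambda)$ and
$B(-\Lambda)$ are those of the simple modules of highest weight~$\Lambda$ and of
lowest weight~$-\Lambda$ \cite{Jo,Ka3}.
\item[(L4)] For dominant $\mu\in P_0$ and $n\in\bz$, the crystal
$B(\mu+n\delta)$ is isomorphic to the component of $b_\mu\tensor t^n$
in~$\wh B_\mu$ \cite{NS2,NS3}.
\end{enumerate}

\subl{P50}
Let $M$ be a $\wh\bu_q$-module whose weights lie, modulo~$\delta$, in the convex
hull of~$W\lambda$. Take $\xi\in\lie h$ with $\alpha_i(\xi)\ge0$ for all
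$i\in I$, and set
$$
M^{\xi,w}=\bigoplus_{\nu\,:\,\nu(\xi)=\lambda(\xi)}M_{w\nu}\quad(w\in\wh W),
\qquad M^\xi=M^{\xi,1}.
$$
If $(w^{-1}\alpha_j)(\xi)>0$, then $E_j$ kills~$M^{\xi,w}$. On a weight space of
$M^{\xi,w}$ where $K_j=q_j^n$ we therefore have $\tilde f_j^n=F_j^{(n)}$. These
maps form a bijection $M^{\xi,w}\to M^{\xi,s_jw}$, whose inverse is given by the
maps $\tilde e_j^n=E_j^{(n)}$. If $(w^{-1}\alpha_j)(\xi)<0$, the same holds with
$E_j$ and $F_j$ interchanged.

Call an expression $w=s_{j_p}\cdots s_{j_1}$ {\em $\xi$-regular} if none of the
roots $s_{j_1}\cdots s_{j_{r-1}}\alpha_{j_r}$ vanishes on~$\xi$. Composing the
above bijections along such an expression gives a bijection
$$
S_w:M^\xi\longrightarrow M^{\xi,w}.
$$
On each weight space, $S_w$ and $S_w^{-1}$ are given by words in~$\Cm$ which
depend on the weight but not on~$M$. By~\eqref{top}, the map $S_w$ of a tensor
product is the tensor product of the maps $S_w$ of the factors.

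\section{Matrix coefficients of Kashiwara operators}\label{SM}

\subl{M10}
Let $\Cv=\bigotimes_{i\in J}\wh V_i^{\tensor m_i}$, and write $z_{i,s}$ for the
loop variable of the $s$th factor~$\wh V_i$. Specialising $z_{i,s}$
to~$a_{i,s}$ gives the module $\bigotimes V_i(a_{i,s})$. By the tensor product
theorem~\cite{Ka1}, $\Cv$ has a crystal basis consisting of the $z^\mu b$, where
$z^\mu$ is a Laurent monomial and $b\in B_\lambda$. Let $\bv\in\Cv$ be the
tensor product of the~$v_i$. For $X\in\Cm$, let
$$
\mc X\in\Ca[z_{i,s}^{\pm1}]
$$
be the coefficient of $\bv$ in~$\tilde X\bv$. Thus $\tilde X\bv=\mc X\bv$ if $X$
preserves weights modulo~$\delta$, and $\mc X=0$ otherwise. This Laurent
polynomial is homogeneous of degree $\deg X$ and has coefficients in~$\bq(q)$.

Let $\sigma_{i,r}$ be the $r$th elementary symmetric polynomial in
$z_{i,1},\dots,z_{i,m_i}$, and put $D_i=\sigma_{i,m_i}$. Below, ``symmetric''
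means symmetric in each of these groups of variables. The next statement is
essentially contained in~\cite{BN,Ka4}; we give the short proof.

\begin{lem}
\begin{enumerate}
\item[(i)] $\mc X$ is symmetric, and its value at $z_{i,s}=a_{i,s}$ is the
coefficient of $v_\bpi$ in~$\tilde Xv_\bpi$.
\item[(ii)] The reduction $\mc X_0$ of $\mc X$ modulo~$q$ is a Laurent monomial
in the~$D_i$ if $Xb_\lambda=b_\lambda$ in~$B_\lambda$, and is zero otherwise.
\item[(iii)] For all $(n_i)\in\bz^J$ there is a word $X$ with
$\mc X\in(1+q\Ca)\prod_iD_i^{n_i}$.
\item[(iv)] Let $C_n$ be the component of $b_\lambda\tensor t^n$
in~$\wh B_\lambda$. Then $C_n=C_{n'}$ if and only if
$n\equiv n'\pmod{d_\lambda}$.
\end{enumerate}
\end{lem}

\begin{proof}
The Kashiwara operators pass to subquotients, which gives the second assertion
of~(i). The first follows because $V(\bpi)$ does not depend on the numbering of
the roots of~$\pi_i$. By the crystal basis of~$\Cv$, $\mc X_0$ is a monomial if
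$Xb_\lambda=b_\lambda$ and is zero otherwise. A symmetric monomial is a monomial
in the~$D_i$, whence~(ii).

For~(iii), take the translation $w\in\wh W$ with
$w\varpi_i=\varpi_i+n_i\delta$ for all~$i$, where $n_i=0$ for $i\notin J$. Apply
\ref{P50} with $\xi$ regular. In~$\wh V_i$ the vector $S_wv_i$ is a multiple of
$v_i\tensor t^{n_i}$. Its class modulo~$q$ belongs to the crystal basis, being
non-zero since $S_w^{-1}$ preserves the lattice. So the multiple lies in
$1+q\Ca$, and it remains to take the tensor product. Part~(iv) follows from (ii)
and~(iii), as $D_i$ has degree~$m_i$.
\end{proof}

\subl{M20}
In this subsection $q$ is a real transcendental number with $0<q<1/2$. The
modules $V_i$ are regarded as complex modules by the embedding
$\bq(q)\subset\bc$. Call a module {\em unitary} if it has a positive definite
Hermitian form for which the $K_j$ are self-adjoint and \eqref{adj} holds. We
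take $q$ so small that all the $V_i$ are unitary, as (V3) allows.
By~\eqref{coprod}, tensor products of unitary modules are unitary. If $V$ is
unitary and $|\zeta|=1$, then so is~$V(\zeta)$.

\begin{lem}
\begin{enumerate}
\item[(i)] For $q_i<x<q_i^{-1}$ the module $M_x=V_i(x)\tensor V_i(x^{-1})$ is
simple and unitary.
\item[(ii)] On a finite dimensional unitary module, $\tilde e_j$ and
$\tilde f_j$ have norm at most~$2$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove simplicity by the right-negativity argument of Frenkel and
Mukhin~\cite{FM}. The $q$-character of~\cite{FR} is multiplicative, and a module
whose $q$-character has only one dominant monomial, counted with multiplicity,
is simple. In the $q$-character of a fundamental module with highest
monomial~$Y_{i,a}$, every other monomial is the product of
$Y_{i,a}A_{i,aq_i}^{-1}$ and some factors~$A_{j,b}^{-1}$ (\cite{FM}; see also
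\cite[Section~2]{He}). Here $A_{j,b}$ is the product of $Y_{j,bq_j}$ and of
powers of variables $Y_{j',b'}$ with $|b'|>|b|q_j$.

Say that a monomial has depth~$\epsilon$ if $\epsilon$ is the least value of
$|b|$ among its variables~$Y_{j,b}$, and all its variables with $|b|=\epsilon$
have negative exponents. A product of monomials of depths $\epsilon$
and~$\epsilon'$ has depth $\min\{\epsilon,\epsilon'\}$. Hence every monomial
other than $Y_{i,a}$ in the above $q$-character has a depth, which is at
most~$|a|q_i^2$. The highest monomials $Y_{i,a}$, $Y_{i,b}$ of the two factors
of~$M_x$ satisfy $q_i^2<|a/b|<q_i^{-2}$. So every product of monomials of the
two factors, other than $Y_{i,a}Y_{i,b}$, has a depth and is not dominant. Thus
$M_x$ is simple, and $M_x\cong M_{1/x}$.

The tensor square of the form on~$V_i$ is a non-degenerate sesquilinear pairing
of $M_x$ with $M_{1/x}$ with the required adjointness properties. Composing it
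with an isomorphism gives such a form on~$M_x$. By Schur's lemma this form is
unique once we require $(v_i\tensor v_i,v_i\tensor v_i)=1$, and it is therefore
Hermitian. Its matrix is the unique solution of a linear system depending
continuously on~$x$, so it is continuous in~$x$. It is non-degenerate on the
whole interval and positive definite for $x=1$. This proves~(i).

In a unitary module~$M$ the subspaces $F_j^{(r)}(M_\nu\cap\ker E_j)$ are
mutually orthogonal. If $v\in M_\nu\cap\ker E_j$ and
$0\le r\le n=\alpha_j^\vee(\nu)$, then \eqref{adj} gives
$$
\|F_j^{(r)}v\|^2=\prod_{s=1}^r\frac{1-q_j^{2(n-r+s)}}{1-q_j^{2s}}\,\|v\|^2.
$$
The product lies between $1$ and $\prod_{s\ge1}(1-4^{-s})^{-1}\le3/2$, and (ii)
follows.
\end{proof}

\subl{M30}
Let $q$ be an indeterminate again. Set
$$
y_{i,r}=q_i^{\min\{r,m_i-r\}}\sigma_{i,r},\qquad i\in J,\quad 0<r<m_i.
$$
Let $\Cr$ be the $\Ca$-algebra generated by the $y_{i,r}$ and the~$D_i^{\pm1}$,
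and let $\lie m$ be its ideal generated by $q$ and the~$y_{i,r}$. The following
estimate is the basis of our construction.

\begin{prop}
For every $X\in\Cm$ we have $\mc X\in\Cr$ and
$\mc X\equiv\mc X_0\pmod{\lie m}$.
\end{prop}

\begin{proof}
A {\em matching} is a set of disjoint ordered pairs of variables of the form
$(z_{i,s},z_{i,s'})$, $s\ne s'$. For an exponent $\mu=(\mu_{i,s})$ put
$$
\|\mu\|=\max\sum d_i(\mu_{i,s}-\mu_{i,s'}),
$$
where the sum runs over the pairs of a matching and the maximum is taken over
all matchings. This function is symmetric and subadditive. If $\mu$ is
decreasing, that is $\mu_{i,1}\ge\cdots\ge\mu_{i,m_i}$ for all~$i$, then
\begin{equation}\label{norm}
\|\mu\|=\sum_{i\in J}\ \sum_{0<r<m_i}d_i\min\{r,m_i-r\}(\mu_{i,r}-\mu_{i,r+1}).
\end{equation}
Indeed, at most $\min\{r,m_i-r\}$ pairs can straddle the gap between $r$
and~$r+1$, and pairing $s$ with $m_i+1-s$ attains all these bounds at once.

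Write $\mc X=\sum_\mu p_\mu(q)z^\mu$. We claim that
\begin{equation}\label{bound}
\ord p_\mu\ge\|\mu\|.
\end{equation}
Fix a matching. As $\mc X$ is symmetric, we may assume that each pair comes from
adjacent factors of~$\Cv$. Give $q$ a value as in~\ref{M20}. For each pair
choose a complex number $\zeta$ of modulus one and a real number $y$ with
$1/2<y<1$, and put
$$
z_{i,s}=\zeta yq_i^{-1},\qquad z_{i,s'}=\zeta y^{-1}q_i.
$$
Give the unmatched variables arbitrary values of modulus one. By
Lemma~\ref{M20}(i) this specialisation of~$\Cv$ is unitary. By
Lemma~\ref{M20}(ii), the value of $|\mc X|$ is then at most~$2^l$, where $l$ is
the length of~$X$.

Now the value of $\mc X$ is
$$
\sum_\mu p_\mu(q)\,q^{-\sum d_i(\mu_{i,s}-\mu_{i,s'})}\chi_\mu,
$$
where the $\chi_\mu$ are distinct Laurent monomials in the chosen parameters.
These are linearly independent functions on a set which does not depend on~$q$.
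Evaluating at finitely many suitable points of that set, we see that the
coefficient of each $\chi_\mu$ stays bounded as $q\to0$ through transcendental
values. That coefficient is a rational function of~$q$, so it is regular
at~$0$. This proves~\eqref{bound}.

By subadditivity, the symmetric Laurent polynomials satisfying~\eqref{bound}
form an $\Ca$-algebra, and it contains~$\Cr$. We show that it equals~$\Cr$. Take
one of its elements and multiply it by a power of $\prod_iD_i$ to get a
polynomial. The lexicographically leading term $p_\mu z^\mu$ has $\mu$
decreasing. By~\eqref{norm}, it is also the leading term of
$$
p_\mu q^{-\|\mu\|}\prod_{i\in J}\Big(D_i^{\mu_{i,m_i}}
\prod_{0<r<m_i}y_{i,r}^{\mu_{i,r}-\mu_{i,r+1}}\Big)\in\Cr.
$$
Subtracting this element and repeating, we reach zero in finitely many steps.
Hence $\mc X\in\Cr$. Finally, $\Cr=\bc[D_i^{\pm1}]+\lie m$ and
$\lie m\subset q\Ca[z_{i,s}^{\pm1}]$, which gives the congruence.
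\end{proof}

\section{Crystal bases of quantum loop modules}\label{SC}

\subl{C10}
From now on $M$ denotes either $\wh V(\bpi)^{(k)}$ or~$\wh V(\bpi)$, and $\Cn$
denotes $k+m\bz$ or~$\bz$ accordingly. The space
$M^0=\bigoplus_nM_{\lambda+n\delta}$ has the basis $v_\bpi\tensor t^n$,
$n\in\Cn$. Symmetric Laurent polynomials act on~$M^0$, with $\sigma_{i,r}$
acting as~$c_{i,r}t^r$. By Lemma~\ref{M10}(i), if $X$ preserves weights
modulo~$\delta$ then
\begin{equation}\label{act}
\tilde Xx=\mc Xx,\qquad x\in M^0.
\end{equation}

A {\em frame} of~$M$ is a choice of non-zero vectors
$x_n\in M_{\lambda+n\delta}$, $n\in\Cn$. We call it {\em contracting} if the
lattice $L^0=\bigoplus_n\Ca x_n$ satisfies
$$
D_i^{\pm1}L^0\subset L^0,\qquad y_{i,r}L^0\subset qL^0
\qquad(i\in J,\ 0<r<m_i).
$$
In that case $\Cr L^0\subset L^0$ and $\lie mL^0\subset qL^0$.

\begin{lem}
The module $M$ has a contracting frame if and only if conditions {\rm(a)}
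and~{\rm(b)} of Theorem~\ref{thm1} hold. The frame can then be chosen so that
\begin{equation}\label{phase}
D_ix_n\in H(\bpi)x_{n+m_i}+qL^0\qquad(i\in J,\ n\in\Cn).
\end{equation}
\end{lem}

\begin{proof}
Let $g(n)\in\bz$ be the order of the ratio of $x_n$ to $v_\bpi\tensor t^n$. The
frame is contracting if and only if, for all $n\in\Cn$ and $i\in J$,
\begin{align*}
g(n+m_i)-g(n)&=\ord c_{i,m_i},\\
g(n+r)-g(n)&<\ord c_{i,r}+d_i\min\{r,m_i-r\}\qquad(0<r<m_i,\ c_{i,r}\ne0).
\end{align*}
Suppose that these hold. Computing $g(n+m_im_{i'})-g(n)$ in two ways gives~(a).
If $c_{i,r}\ne0$, the integers $g(n+sr)-g(n+(s-1)r)$, $1\le s\le m_i$, have
mean~$r\rho$. One of them is thus at least $\lceil r\rho\rceil$, which
gives~(b).

Conversely, assume (a) and~(b). Choose integers $n_i$ with
$\sum n_im_i=d_\lambda$, and choose $\gamma\in\bc^\times$ with
$\gamma^{d_\lambda}=\prod\gamma_i^{n_i}$. Put
$$
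x_n=\gamma^nq^{\lfloor n\rho\rfloor}v_\bpi\tensor t^n.
$$
This frame is contracting, since $m_i\rho\in\bz$ and
$\lfloor(n+r)\rho\rfloor-\lfloor n\rho\rfloor\le\lceil r\rho\rceil$. It
satisfies~\eqref{phase} because $\gamma_i\gamma^{-m_i}\in H(\bpi)$.
\end{proof}

\subl{C20}
A contracting frame determines a crystal basis of the whole module.

\begin{prop}
Let $(x_n)$ be a contracting frame of~$M$, and let $L$ be the $\Ca$-span of the
vectors $\tilde Xx_n$, $X\in\Cm$, $n\in\Cn$.
\begin{enumerate}
\item[(i)] There is a $\bc^\times$-crystal basis $(L,B)$ of~$M$ whose crystal is
$\bigcup_{n\in\Cn}C_n$. If \eqref{phase} holds, it is an $H(\bpi)$-crystal
basis.
\item[(ii)] If $(L',B')$ is a $\bc^\times$-crystal basis of~$M$ with
$L'\cap M^0=L^0$, then $L'=L$, and $B'$ agrees with $B$ up to scalars.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $M=\wh V(\bpi)$. By~(V2) we can choose words $X_b$,
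$b\in B_\lambda$, with $X_bb_\lambda=b$. We do so for one element in each
component of $B_\lambda$ with respect to the arrows $j\ne0$, and reach the other
elements by adding letters with $j\ne0$. In the crystal of~$\Cv$ we then have
$X_bb_\lambda=z^{\mu(b)}b$, where $\mu(b)$ is constant along the arrows $j\ne0$.
Set
$$
G(b,n)=\tilde X_bx_{n-\deg X_b}\in M_{\wt b+n\delta}.
$$
Define a linear form $\phi_b$ on the same weight space by
$\widetilde{X_b^*}v=\phi_b(v)x_{n-\deg X_b}$.

Let $X$ be a word sending the weight $\lambda+n'\delta$ to $\wt b+n\delta$.
By~\eqref{act},
$$
\phi_b(\tilde Xx_{n'})\,x_{n-\deg X_b}=\mc{X_b^*X}x_{n'}.
$$
Since $X_b^*Xb_\lambda=b_\lambda$ if and only if $Xb_\lambda=b$,
Proposition~\ref{M30} and Lemma~\ref{M10}(ii) yield
\begin{equation}\label{key}
\phi_b(\tilde Xx_{n'})\in
\begin{cases}
\Ca^\times&\text{if $Xb_\lambda=b$ in $B_\lambda$},\\
q\Ca&\text{otherwise}.
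\end{cases}
\end{equation}
In the first case the residue modulo~$q$ lies in $H(\bpi)$ if \eqref{phase}
holds. It equals~$1$ if $Xb_\lambda=z^{\mu(b)}b$ in the crystal of~$\Cv$, for
then $\mc{X_b^*X}_0=1$.

Fix a weight $\nu+n\delta$, and let $b,b'$ run over the elements of $B_\lambda$
of weight~$\nu$. By the above, the matrix $(\phi_{b'}(G(b,n)))$ is congruent to
the identity modulo~$q\Ca$, so the $G(b,n)$ are linearly independent. By
\ref{P30}, $\dim M_{\nu+n\delta}=\dim V(\bpi)_\nu$ is at most their number. They
therefore form a basis of $M_{\nu+n\delta}$, and
\begin{equation}\label{dual}
\bigoplus_b\Ca G(b,n)=\{v\in M_{\nu+n\delta}\,:\,\phi_b(v)\in\Ca
\text{ for all $b$}\}.
\end{equation}
By \eqref{key} and~\eqref{dual}, the $G(b,n)$ form an $\Ca$-basis of~$L$, which
is stable under the Kashiwara operators by definition. Let $B$ be the set of
their classes in~$L/qL$.

Apply \eqref{key} to $X=f_jX_b$. If $f_jb=0$, then $\tilde f_jG(b,n)\in qL$.
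Otherwise
$$
\tilde f_jG(b,n)\equiv hG(f_jb,n-\delta_{j,0})\pmod{qL}
$$
with $h\in\bc^\times$. Here $h=1$ for $j\ne0$, and $h\in H(\bpi)$ if
\eqref{phase} holds. The same applies to~$\tilde e_j$. The factors attached to
opposite arrows are mutually inverse because
$\tilde f_j\tilde e_j\tilde f_j=\tilde f_j$. This proves~(i) for~$\wh V(\bpi)$,
with $G(b,n)$ corresponding to $b\tensor t^n$.

Now let $M=\wh V(\bpi)^{(k)}$. Extend the frame to a contracting frame of
$\wh V(\bpi)$ by $x_{n+s}=t^sx_n$ for $n\in\Cn$ and $0\le s<m$. The vector
$G(b,n)$ lies in the summand of $\wh V(\bpi)$ whose index is congruent to
$n-\deg X_b$ modulo~$m$, while $b\tensor t^n\in C_{n-\deg X_b}$. As $m$
divides~$d_\lambda$, Lemma~\ref{M10}(iv) shows that the $G(b,n)$ with
$b\tensor t^n\in\bigcup_{n'\in\Cn}C_{n'}$ form a basis of~$M$. This proves~(i).

In~(ii) we have $L\subset L'$, since $L'$ is stable under the Kashiwara
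operators. For the same reason the forms $\phi_b$ take values in~$\Ca$ on~$L'$,
so $L'\subset L$ by~\eqref{dual}. The class of $x_n$ is a multiple of an element
of~$B'$, and hence so is the class of every~$G(b,n)$.
\end{proof}

\section{Modules admitting a path model}\label{SN}

In this section we show that the frame defined by a path model is contracting.
We first determine which words annihilate an extremal path, and then feed that
information into a linear relation between Kashiwara operators.

\subl{N10}
Call elements $b$ and $b'$ of two crystals {\em similar}, and write $b\sim b'$,
if they are annihilated by the same words. Similar elements have the same
$\varepsilon_j$ and~$\varphi_j$, hence the same weight modulo~$\delta$, and
$Xb\sim Xb'$ whenever $Xb\ne0$. It follows that similarity preserves extremality
and is compatible with tensor products. Also $b\tensor t^n\sim b$.

Distinct elements of $B_\lambda$ are not similar. Indeed, if $b\sim b'$ and
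$Xb=b_\lambda$, then $Xb'$ has weight~$\lambda$, so $Xb'=b_\lambda$ and $b'=b$.

Let $\mathcal Z$ be the class of elements similar to an element of some~$B_\mu$.
Let $\mathcal H$ be the class of elements similar to an element of
some~$B(\Lambda)$ with $\Lambda\in\wh P$ dominant. Both classes contain the
trivial element and are closed under tensor products.

Let $\Lambda$ and $\Lambda'$ be dominant. By~\cite[Section~2 and
Corollary~9.3.4]{Ka2}, each component of $B(\Lambda)\tensor B(-\Lambda')$ is
isomorphic to a component of the crystal of an extremal weight module. For the
component of $\eta_\Lambda\tensor\eta_{-\Lambda'}$ the extremal weight is
$\Lambda-\Lambda'$. An extremal weight module of positive level is a highest
weight module. In level zero the extremal weight is conjugate,
modulo~$\delta$, to a dominant $\mu\in P_0$. By~\cite[Theorem~4.16 and
Remark~4.17]{BN}, each component is then isomorphic to a component of
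$\bigotimes_i\wh B_i^{\tensor\alpha_i^\vee(\mu)}$, up to a shift of weights by a
multiple of~$\delta$. We record two consequences.
\begin{enumerate}
\item[(S1)] An element of $B(\Lambda)\tensor B(-\Lambda')$ lies in~$\mathcal H$
if its level is positive, and in~$\mathcal Z$ if its level is zero.
\item[(S2)] Every element of $B_\mu$ is similar to an element of
$B(\Lambda)\tensor B(-\Lambda')$, where $\Lambda-\Lambda'=\mu$.
\end{enumerate}

\subl{N20}
The integrality property is used only in the next lemma.

\begin{lem}
Let $\eta\in\hatbp$ be an extremal path of weight $\lambda+n\delta$. Suppose
that all extremal paths in its component have the integrality property. Then
$\eta\sim b_\lambda$.
\end{lem}

\begin{proof}
$1^\circ.$ We show that $\lev\eta(\tau)\ge0$ for every~$\tau$. Put
$\eta^0=\eta$. Given an extremal path $\eta^r$ of weight
$\lambda_r\in W\lambda+\bz\delta$, choose $j\in\wh I$ with
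$\alpha_j^\vee(\lambda_r)>0$; this is possible because $\lambda$ is non-zero of
level zero. Let $\eta^{r+1}$ be the reflection of $\eta^r$ in its $j$-string.
Write $\lambda_r=\bar\lambda_r-k_r\delta$ with $\bar\lambda_r\in W\lambda$. Each
step subtracts a positive multiple of a simple root, so $k_r\to+\infty$.

By integrality, $h=\alpha_j^\vee(\eta^r)$ has minimum~$0$. So \eqref{root} gives
$\eta^{r+1}(\tau)=\eta^r(\tau)-c\alpha_j$ for some $c\le h(\tau)$.
Applying~$s_j$, we obtain
$$
(\eta^{r+1}(\tau),\lambda_{r+1})=(\eta^r(\tau),\lambda_r)-
(h(\tau)-c)(\alpha_j,\lambda_r)\le(\eta^r(\tau),\lambda_r).
$$
The root operators do not change the level of~$\eta(\tau)$, whence
$$
(\eta^r(\tau),\bar\lambda_r)-k_r\lev\eta(\tau)\le(\eta(\tau),\lambda_0)
\qquad\text{for all $r$}.
$$
For every $j'\in\wh I$ we have
$\alpha_{j'}^\vee(\eta^r(\tau))\ge-\varepsilon_{j'}(\eta^r)\ge
-|\alpha_{j'}^\vee(\bar\lambda_r)|$. The level is a combination of the
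$\alpha_{j'}^\vee$ with positive coefficients, so $\eta^r(\tau)$ stays bounded
modulo~$\bq\delta$. Thus $(\eta^r(\tau),\bar\lambda_r)$ is bounded, and
$\lev\eta(\tau)\ge0$ follows.

$2^\circ.$ Choose $N>0$ such that $N\eta$ is a concatenation
$\eta_{\nu_1}\tensor\cdots\tensor\eta_{\nu_p}$ with all $\nu_s\in\wh P$. We
prove by induction on~$s$ that
$$
\eta_{\nu_1}\tensor\cdots\tensor\eta_{\nu_s}\sim b\tensor b'
\qquad\text{for some $b\in\mathcal Z$, $b'\in\mathcal H$}.
$$
It suffices to show that $b'\tensor\eta_{\nu_{s+1}}$ lies in $\mathcal H$ or
in~$\mathcal Z$. By~$1^\circ$ its level is non-negative. If $\lev\nu_{s+1}>0$,
then $\eta_{\nu_{s+1}}\in\mathcal H$ by~(L2), and we are done. If
$\lev\nu_{s+1}<0$, then $\eta_{\nu_{s+1}}$ lies in some $B(-\Lambda')$ and (S1)
applies. If $\lev\nu_{s+1}=0$, then (L2), (L4) and~(S2) give
$\eta_{\nu_{s+1}}\sim b_+\tensor b_-$ with $b_+\in B(\Lambda)$ and
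$b_-\in B(-\Lambda')$. As $b'\tensor b_+\in\mathcal H$, (S1) applies again.

$3^\circ.$ For $s=p$ the element $b'$ has level zero, so it is trivial. Hence
$N\eta$ is similar to an element of some~$B_\mu$. By (L1) and integrality,
$N\eta$ is extremal. Its weight is $N\lambda$ modulo~$\delta$, so (V2) forces
$\mu=N\lambda$ and $N\eta\sim b_{N\lambda}$. By~(L4) we get
$N\eta\sim\eta_{N\lambda}=N\eta_\lambda$. Then $\eta\sim\eta_\lambda$ by~(L1),
and $\eta_\lambda\sim b_\lambda$ by~(L4).
\end{proof}

\subl{N30}
Fix $i\in J$ with $m_i\ge2$, and abbreviate $l=m_i$ and $p=q_i$. Define
$\xi\in\lie h$ by $\alpha_{i'}(\xi)=1-\delta_{i,i'}$, $i'\in I$. The real roots
vanishing on~$\xi$ are those in $\pm\alpha_i+\bz\delta$.

Regard real roots as affine functions on the real span of the co-roots
of~$\lie g$, with $\delta=1$. A generic segment from the fundamental alcove to
the hyperplane $\alpha_i=1$ crosses no wall parallel to that hyperplane. The
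alcoves along it provide a $\xi$-regular expression of some $w\in\wh W$, and an
index $j\in\wh I$, such that $w(\delta-\alpha_i)=\alpha_j$. Note that $q_j=p$.
For any module $M'$ as in~\ref{P50}, define operators on~$(M')^\xi$ by
$$
E=E_i,\quad F=F_i,\qquad E'=S_w^{-1}E_jS_w,\quad F'=S_w^{-1}F_jS_w.
$$
These give two actions of $U_p(\lie{sl}_2)$, with Cartan generators $K_i$
and~$K_i^{-1}$. Denote their Kashiwara operators by $\tilde e,\tilde f$ and
$\tilde e',\tilde f'$. On each weight space they are given by words in~$\Cm$.
By~\ref{P50}, both actions obey the rule~\eqref{coprod} on tensor products.

Both actions are trivial on $\wh V_{i'}^\xi$ for $i'\ne i$. The space
$\wh V_i^\xi$ is free over $\bk[t^{\pm1}]$ on $v_+=v_i$ and $v_-=F_iv_i$, and
$$
Fv_+=v_-,\quad Ev_-=v_+,\qquad E'v_+=\kappa tv_-,\quad
F'v_-=(\kappa t)^{-1}v_+.
$$
Here $\kappa\in1+q\Ca$, because both $E'v_+=\tilde e'v_+$ and $tv_-$ reduce to
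elements of the crystal basis. We may therefore compute in $\Cv^\xi$ as in a
tensor product of $l$ two-dimensional modules. Let $\bv_s$ be the pure tensor
with $v_-$ in the $s$th place and $v_+$ elsewhere. Let $\bar\bv_s$ be the pure
tensor with $v_+$ in the $s$th place and $v_-$ elsewhere.

Call an $\Ca$-linear combination of words a {\em test operator} if it is
congruent modulo~$q$ to a product of Kashiwara operators and of operators
$1-\tilde f_{j'}\tilde e_{j'}$ and $1-\tilde e_{j'}\tilde f_{j'}$,
$j'\in\wh I$. We only apply these to vectors of weight~$\lambda$
modulo~$\delta$.

\begin{lem}
For each sign $\pm$ there are homogeneous test operators
$\Theta_0^\pm,\dots,\Theta_l^\pm$ such that
\begin{equation}\label{CH}
\sum_{r=0}^l(p\kappa)^r\sigma_{i,r}\,\Theta^+_{l-r}\bv=0,\qquad
\sum_{r=0}^l(p\kappa^{-1})^r\sigma_{i,l-r}D_i^{-1}\,\Theta^-_{l-r}\bv=0.
\end{equation}
All terms of each sum have the same weight. Modulo~$q$ we have
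$\Theta_l^\pm\bv\equiv0$, while $\Theta_0^\pm\bv,\dots,\Theta_{l-1}^\pm\bv$ are
monomial multiples of $\bv_1,\dots,\bv_l$ in some order.
\end{lem}

\begin{proof}
On the span of the~$\bv_s$ consider the operator
$$
T=\tilde f^{\,l-2}\big(1-(1+p^l)\tilde f\tilde e\big),
$$
which is proportional there to one of Lusztig's braid
operators~\cite[Chapter~5]{Lu}. We claim that
\begin{equation}\label{tri}
T\bv_s=-p\bar\bv_s+(1-p^2)\sum_{r<s}p^{s-1-r}\bar\bv_r.
\end{equation}
The vector $v_+\tensor v_--p\,v_-\tensor v_+$ is killed by $E$ and~$F$. Hence
$\bv_{s+1}-p\bv_s$ is killed by~$E$, and by~\eqref{top} the operator $T$ maps it
to $\bar\bv_s-p\bar\bv_{s+1}$. Moreover, $T$ maps $F\bv=\sum_sp^{s-1}\bv_s$ to
$-p^lF^{(l-1)}\bv=-\sum_sp^{2l-s}\bar\bv_s$. Formula~\eqref{tri} gives the same
values on these $l$ vectors, which form a basis. This proves the claim.

Let $\omega$ act on the $s$th factor by $v_-\mapsto v_+$ and
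$v_+\mapsto\kappa z_{i,s}v_-$. Conjugation by~$\omega$ interchanges $E$
with~$E'$, $F$ with~$F'$ and $K_i$ with~$K_i^{-1}$. This holds on each factor,
and hence on~$\Cv^\xi$. We also have
$$
\omega\bv=(\tilde e')^l\bv,\qquad\omega\bar\bv_s=\kappa z_{i,s}\bv_s.
$$
By~\eqref{tri}, $Z=\omega T$ is triangular in the basis~$\bv_s$, with diagonal
entries $-p\kappa z_{i,s}$. The Cayley--Hamilton theorem gives
$$
\sum_{r=0}^l(p\kappa)^r\sigma_{i,r}Z^{l-r}=0.
$$

Let $\sharp$ denote the interchange of primed and unprimed operators in an
expression. Define
$$
\Theta_0^+=\tilde e',\qquad
\Theta_{r+1}^+=(T\Theta_r^+)^\sharp(\tilde e')^l.
$$
As $1-\tilde f'\tilde e'=S_w^{-1}(1-\tilde f_j\tilde e_j)S_w$, these are test
operators. Since
$\Theta_{r+1}^+\bv=(T\Theta_r^+)^\sharp\omega\bv=\omega T\Theta_r^+\bv$, we have
$\Theta_r^+\bv=Z^rE'\bv$, which has degree $r+1$ in the variables~$z$. This
gives the first relation in~\eqref{CH}. Modulo~$q$,
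$$
E'\bv\equiv z_{i,l}\bv_l,\qquad Z\bv_{s+1}\equiv z_{i,s}\bv_s,\qquad
Z\bv_1\equiv0,
$$
and the remaining assertions about $\Theta_r^+$ follow.

For the other sign, let $(F',E',F,E)$ play the role of $(E,F,E',F')$. These
operators obey~\eqref{coprod} once the order of the tensor factors is reversed.
On $\wh V_i^\xi$, in the basis $v_+$, $\kappa tv_-$, they act by the formulae
above with $\kappa t$ replaced by its inverse. The same construction therefore
yields the~$\Theta_r^-$, with the $\kappa z_{i,s}$ replaced by their inverses.
The $r$th elementary symmetric polynomial in the $z_{i,s}^{-1}$ is
$\sigma_{i,l-r}D_i^{-1}$, and the proof is complete.
\end{proof}

\subl{N40}
We return to the module $M$ of~\ref{C10}.

\begin{prop}
Let $(L,B)$ be an $H$-crystal basis of~$M$. For $n\in\Cn$, let
$x_n\in L\cap M_{\lambda+n\delta}$ lift the element of~$B$ of that weight. If
all these elements of~$B$ are similar to~$b_\lambda$, then the frame $(x_n)$ is
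contracting and $H(\bpi)\subset H$.
\end{prop}

\begin{proof}
The lattice $L^0=L\cap M^0$ is stable under the~$D_i^{\pm1}$, by
Lemma~\ref{M10}(iii) and~\eqref{act}.

Fix $i$ with $l=m_i\ge2$, and keep the notation of~\ref{N30}. Each of the
operators $1-\tilde f_{j'}\tilde e_{j'}$ and $1-\tilde e_{j'}\tilde f_{j'}$
fixes or kills an element of an $H$-crystal basis, and which of the two happens
depends only on its similarity class. So a test operator, applied modulo~$q$ to
two similar basis elements, either kills both or takes them to non-zero
multiples of similar elements. We compare $x_n$ with $\bv$ in this way. The
classes of the $\bv_s$ are distinct elements of~$B_\lambda$, so they are
pairwise non-similar. Lemma~\ref{N30} therefore shows that
$\Theta_l^\pm x_n\in qL$, and that the vectors
$$
\Theta_{l-r}^\pm x_{n\pm r},\qquad 1\le r\le l,\quad n\pm r\in\Cn,
$$
lie in~$L$ and are linearly independent modulo~$qL$, for a fixed sign and a
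fixed~$n$.

The relations~\eqref{CH} specialise to~$V(\bpi)$ by~\ref{P30}. Being
homogeneous, they lift to~$\wh V(\bpi)$. The first of them becomes
$$
\sum_{r=1}^l\kappa^r\,\Theta_{l-r}^+(p^r\sigma_{i,r}x_n)=-\Theta_l^+x_n\in qL.
$$
Here $p^r\sigma_{i,r}x_n$ is a multiple of $x_{n+r}$ if $n+r\in\Cn$, and is zero
otherwise. By the linear independence just proved,
$p^r\sigma_{i,r}L^0\subset qL^0$ for $1\le r\le l$. The second relation gives in
the same way $p^r\sigma_{i,l-r}D_i^{-1}L^0\subset qL^0$. As $D_iL^0=L^0$, the
two inclusions together yield $y_{i,r}L^0\subset qL^0$ for $0<r<l$. Thus the
frame is contracting.

In particular, condition~(a) holds by Lemma~\ref{C10}. Let $\sum n_im_i=0$, and
let $X$ be the word of Lemma~\ref{M10}(iii). Then $\prod c_{i,m_i}^{n_i}$ has
order zero, so \eqref{act} gives
$\tilde Xx_n\equiv\big(\prod\gamma_i^{n_i}\big)x_n\pmod{qL}$. Hence
$\prod\gamma_i^{n_i}\in H$.
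\end{proof}

\subl{N50}
We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Let $M=\wh V(\bpi)^{(k)}$. By Lemma~\ref{M10}(iv) and~(L4), the crystals
$B(\lambda+n\delta)\cong C_n$, $0\le n<d_\lambda$, have different sets of
weights in $\lambda+\bz\delta$. They are therefore distinct components
of~$\hatbp$, and $\bigcup_{n\in\Cn}C_n$ is isomorphic to the subcrystal
of~$\hatbp$ displayed in Theorem~\ref{thm2}. Its paths have the integrality
property by~(L2). If (a), (b) and~(c) hold, Lemma~\ref{C10} and
Proposition~\ref{C20}(i) thus provide a path model over~$H$.

Conversely, let $(L,B)$ be a path model of~$M$ over~$H$. The weights of~$M$ lie
in the convex hull of $W\lambda$ modulo~$\delta$, so the elements of~$B$ with
weights in $\lambda+\bz\delta$ are extremal. By Lemma~\ref{N20} they are similar
to~$b_\lambda$. By Proposition~\ref{N40}, condition~(c) holds and their lifts
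form a contracting frame. Lemma~\ref{C10} now gives (a) and~(b). Finally,
Proposition~\ref{C20}(ii) identifies the crystal of $(L,B)$ with
$\bigcup_{n\in\Cn}C_n$.
\end{proof}

\subl{N60}
We conclude with the corresponding statement for finite dimensional modules.

\begin{cor}
The module $V(\bpi)$ has a crystal basis with crystal
$\bigotimes_iB_i^{\tensor m_i}$ if and only if $c_{i,m_i}\in1+q\Ca$ and
$|\ord a_{i,s}|<d_i$ for all $i$ and~$s$.
\end{cor}

\begin{proof}
Consider the frame $x_n=v_\bpi\tensor t^n$ of~$\wh V(\bpi)$. By the proof of
Lemma~\ref{C10} and by~\eqref{annulus}, the stated conditions mean that this
frame is contracting and that $D_ix_n\equiv x_{n+m_i}\pmod{qL^0}$. If they hold,
all the factors $h$ in the proof of Proposition~\ref{C20} equal~$1$, and
$G(b,n)=\tilde X_bv_\bpi\tensor t^n$. The vectors $\tilde X_bv_\bpi$ then give
the required crystal basis.

Conversely, given such a crystal basis, scale $v_\bpi$ so that it
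lifts~$b_\lambda$. Proposition~\ref{N40} applies to the affinised basis, so the
frame is contracting. The word of Lemma~\ref{M10}(iii) attached to~$D_i$
fixes~$b_\lambda$, whence $c_{i,m_i}\in1+q\Ca$.
\end{proof}

\end{document}
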